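\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cliff}{Cliff}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lifting Brill--Noether Numbers from Curves to K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shatova proved that if $(X,H)$ is a Brill--Noether general K3 surface, then no smooth curve in $|H|$ has a line bundle with negative Brill--Noether number. We prove a sharp quantitative version for all quasi-polarized K3 surfaces. Given a linear series with negative Brill--Noether number on an integral curve in $|H|$, there is a line bundle on $X$ whose Brill--Noether number and Clifford index are both at most those of the series. There are exactly eight exceptional numerical types, all of genus at most $21$. We also extend Shatova's theorem to semistable sheaves on all members of $|H|$, including reducible and non-reduced ones. Both results hold in every characteristic.
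\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a torsion free sheaf of rank one on an integral projective curve of arithmetic genus $g$. Two classical measures of how special $A$ is are its \emph{Brill--Noether number} and its \emph{Clifford index},
\[
\rho(A)=g-h^0(A)h^1(A),\qquad \Cliff(A)=g+1-h^0(A)-h^1(A).
\]
On a general smooth curve $\rho(A)$ is never negative \cite{GH80}. Lazarsfeld \cite{Laz86} showed that the same is true on any smooth curve whose class generates the Picard group of a K3 surface. The appropriate condition in higher Picard rank is due to Mukai. Throughout, a \emph{quasi-polarized K3 surface of genus $g$} is a K3 surface $X$ with a nef class $H$ such that $H^2=2g-2>0$.

\begin{definition}[{\cite[Definition~3.8]{Muk02}}]
The pair $(X,H)$ is \emph{Brill--Noether general} if $h^0(D)h^0(H-D)\le g$ whenever both $D$ and $H-D$ are effective and nonzero.
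\end{definition}

\begin{theorem}[Shatova \cite{Sha26}]\label{thm:shatova}
If $(X,H)$ is Brill--Noether general, then $\rho(A)\ge0$ for all line bundles $A$ on all smooth curves in $|H|$.
\end{theorem}

Haburcak had proved this for $g\le19$ \cite{Hab24}. In \cite[Theorems~4.1 and~4.2]{Hab26} he gave a second proof in general, by lifting linear series to the surface, and showed that a Brill--Noether variant $\Cliff_\rho$ of the Clifford index is constant on the smooth members of $|H|$. The model for such results is the theorem of Green and Lazarsfeld \cite{GL87}, refined by Lelli-Chiesa \cite{LC15}: a non-maximal Clifford index of a smooth curve in $|H|$ is computed by a line bundle on $X$.

Theorem~\ref{thm:shatova} says that line bundles on $X$ detect the \emph{sign} of $\rho$. We show that they also control its \emph{value}. For an effective divisor $M$ on $X$ with $H\cdot M\le g-1$ (we allow $M=0$) put
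\begin{equation}\label{eq:type}
\tau(M)=(a,b)=\bigl(h^0(M),\ h^0(M)+g-1-H\cdot M\bigr),
\end{equation}
\[
\rho(M)=g-ab,\qquad \Cliff(M)=g+1-a-b.
\]
Since $h^0(M-H)=0$, on every integral curve $C\in|H|$ we have $h^0(M|_C)\ge a$ and $h^1(M|_C)\ge b$. Hence $\rho(M|_C)\le\rho(M)$ and $\Cliff(M|_C)\le\Cliff(M)$.

Unless stated otherwise, the ground field is algebraically closed of arbitrary characteristic.

\begin{theorem}\label{thm:main}
Let $(X,H)$ be a quasi-polarized K3 surface of genus $g$, let $C\in|H|$ be an integral curve, and let $A$ be a torsion free sheaf of rank one on $C$ with $\rho(A)<0$. Let $r\le s$ be the numbers $h^0(A),h^1(A)$ in increasing order. Then there is an effective divisor $M$ on $X$ with
\begin{equation}\label{eq:main}
H\cdot M\le g-1,\qquad \Cliff(M)\le\Cliff(A),\qquad \rho(M)\le\rho(A),
\end{equation}
unless $(g;r,s)$ is one of
\begin{equation}\label{eq:exc}
(7;3,3),\ (9;4,4),\ (10;4,4),\ (10;4,5),\ (13;5,5),\ (14;5,5),\ (17;6,6),\ (21;7,7).
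\end{equation}
In these cases the same holds with the last inequality weakened to $\rho(M)\le\rho(A)+s-r+1<0$.
\end{theorem}

The list \eqref{eq:exc} cannot be shortened. For each of its entries we construct a smooth curve on a complex K3 surface for which \eqref{eq:main} has no solution (Proposition~\ref{prop:examples}). The theorem is numerical: it does not assert that $|A|$ is contained in the restriction of $|M|$. Such a containment was conjectured in \cite{DM89} and is false in general \cite{LC15}. An immediate consequence of Theorem~\ref{thm:main} is the analogue for $\rho$ of the Green--Lazarsfeld theorem.

\begin{corollary}\label{cor:min}
If $g\notin\{7,9,10,13,14,17,21\}$, then on every integral curve $C\in|H|$
\[
\min_A\rho(A)=\min\{\rho(M): M\ge0,\ H\cdot M\le g-1\},
\]
where $A$ runs over the torsion free sheaves of rank one on $C$. In particular, this minimum does not depend on $C$.
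\end{corollary}

Our second result removes every assumption on the curve from Theorem~\ref{thm:shatova}. On a reducible curve $h^0(A)h^1(A)$ is unbounded, so a stability condition is needed. We use the one defined by the dualizing sheaf $\omega_C=H|_C$.

\begin{definition}
A sheaf $A$ on $X$ of pure dimension one with $c_1(A)=H$ is \emph{semistable} if $\chi(A')\,H^2\le\chi(A)\,(H\cdot c_1(A'))$ for all subsheaves $A'\subset A$.
\end{definition}

This includes all torsion free sheaves of rank one on integral members of $|H|$. It also allows sheaves of higher rank along multiple components.

\begin{theorem}\label{thm:all}
If $(X,H)$ is Brill--Noether general, then $h^0(A)h^1(A)\le g$ for every semistable sheaf $A$ of pure dimension one with $c_1(A)=H$.
\end{theorem}

For $\Pic(X)=\mathbb{Z}H$, when all members of $|H|$ are integral, this is known; see \cite{Bay18}. The two theorems have no naive common generalization, because Theorem~\ref{thm:main} fails for semistable sheaves on non-integral curves in every odd genus $g\ge5$ (Remark~\ref{rem:nonintegral}).

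We follow Shatova's general plan: break the Lazarsfeld bundle of $A$ into simple sheaves, then study the resulting divisor classes. For her filtrations of length two she already obtains an inequality $h^0(D)h^0(H-D)\ge h^0(A)h^1(A)$. In place of her harmonic filtrations, which are built from kernels of endomorphisms, we iterate Lazarsfeld's passage to the image and the cokernel \cite[Lemma~1.3]{Laz86}. The sheaves that arise are close to those studied in \cite{GL87} and \cite[Sections~2--3]{LC15}.

Two further steps are needed for the sharp result. The first merges any number of divisor classes into two without decreasing the resulting bounds for $h^0+h^1$ and $h^0h^1$ (Corollary~\ref{cor:lists}); the exceptions \eqref{eq:exc} appear here. Merging breaks down when all classes but one are fibers of a single genus one fibration. The second step handles this situation with a filtration adapted to the fibration (Proposition~\ref{prop:pencil}).

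Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:div} contains the arguments about divisors and Section~\ref{sec:filt} those about sheaves. Theorems~\ref{thm:main} and~\ref{thm:all} are proved in Section~\ref{sec:proof}, and the examples are given in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

We write $D>0$ if the class $D$ is effective and nonzero, and $D'\le D$ if $D-D'$ is effective. We put $g(D)=\frac12D^2+1$, so that $\chi(D)=g(D)+1$. If $D>0$ then $h^0(D)\ge\chi(D)$. The \emph{degree} of $D$ is $H\cdot D$. It is positive when $D>0$ and $D^2\ge0$, by the Hodge index theorem.

A class $D>0$ is \emph{mobile} if $|D|$ has no fixed components. A \emph{pencil} will always mean the fiber class $F$ of a morphism $X\to\mathbb{P}^1$ whose general fiber is an integral curve of arithmetic genus one. For a mobile class $D$ there are two possibilities \cite{SD74}:
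\begin{itemize}
\item $D$ is \emph{big}, i.e.\ $D^2>0$, and $h^0(D)=\chi(D)$;
\item $D=aF$ for a pencil $F$, and $h^0(D)=a+1$.
\end{itemize}
This holds in every characteristic. In the first case $h^1(D)=0$ because $D$ is big and nef \cite[Chapter~2, Proposition~3.1]{Huy16}. If $D^2=0$, then $|D|$ is base point free, the Stein factorization of its morphism has base $\mathbb{P}^1$ because $h^1(\cO_X)=0$, and the general fiber is integral by \cite[Chapter~7]{Bad01}.

\begin{lemma}\label{lem:int}
Let $D$ and $D'$ be mobile classes.
\begin{enumerate}
\item If $F$ is a pencil and $D$ is not a multiple of $F$, then $D\cdot F\ge2$.
\item If $D$ and $D'$ are big, then $D\cdot D'\ge2$, with equality only if $D=D'$ and $D^2=2$.
\item If $D^2=2$ and $D'^2=4$, then $D\cdot D'\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hodge index theorem gives (2), as well as $D\cdot F>0$ in (1) and $D\cdot D'\ge3$ in (3). The restriction of $D$ to a general member of $|F|$ is globally generated, so it cannot have degree one. This proves (1). If $D\cdot D'=3$ in (3), then $(D'-D)^2=0$ and $D\cdot(D'-D)=1$. So $h^0(D'-D)\ge2$, and the mobile part of $D'-D$ has intersection at most $1$ with $D$. This contradicts (1) or (2).
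\end{proof}

The Mukai vector of a sheaf $G$ is $v(G)=(\rk G,\,c_1(G),\,\chi(G)-\rk G)$. If $G$ is simple and $v(G)=(r,D,s)$, then $2rs-D^2=\chi(G,G)\le2$, that is,
\begin{equation}\label{eq:simple}
rs\le g(D).
\end{equation}

For a sheaf $B$ of pure dimension one put $B^*=\mathcal{E}xt^1(B,\cO_X)$. This sheaf is again pure, $B^{**}=B$, $c_1(B^*)=c_1(B)$ and $h^i(B^*)=h^{1-i}(B)$. An inclusion $B'\subset B$ induces a map $B^*\to B'^*$ with cokernel of finite length. See \cite[Section~1.1]{HL10}.

\section{Lists of divisors on a K3 surface}\label{sec:div}

In this section $(X,H)$ is any quasi-polarized K3 surface of genus $g$.

\subsection{Lists and their weights}

For pairs of positive integers we write
\[
(r,s)\preceq(a,b)\qquad\text{if}\qquad r+s\le a+b\quad\text{and}\quad rs\le ab.
\]
This relation is transitive and ignores the order of the two entries.

\begin{definition}
A \emph{list} is a nonempty sequence $\Lambda=(D_1,\dots,D_n)$ of classes with $D_i>0$ and $D_i^2\ge0$. Its \emph{sum} is $\sum D_i$, and its \emph{degree} is the degree of the sum. It \emph{dominates} a pair of integers $(r,s)$ if there are integers $r_i,s_i\ge1$ with
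\[
r_is_i\le g(D_i),\qquad r\le\sum r_i,\qquad s\le\sum s_i.
\]
Put $e_i=\frac12D_i^2$ and $e_I=\sum_{i\in I}e_i$. The \emph{weight} of $\Lambda$ is the pair
\[
w(\Lambda)=(n+e_I,\ n+e_J),
\]
where the partition $\{1,\dots,n\}=I\sqcup J$, with $I$ or $J$ possibly empty, makes $e_J-e_I\ge0$ as small as possible.
\end{definition}

Domination is symmetric in $r$ and $s$ and is additive under concatenation of lists. Both domination and the weight depend only on the squares $D_i^2$.

\begin{lemma}\label{lem:weight}
A list $\Lambda$ dominates $(n+e_I,n+e_J)$ for every partition $I\sqcup J$. Every pair of positive integers dominated by $\Lambda$ is $\preceq w(\Lambda)$.
\end{lemma}

\begin{proof}
For the first claim take $(r_i,s_i)=(e_i+1,1)$ for $i\in I$ and $(1,e_i+1)$ for $i\in J$. For the second, $r_i+s_i\le r_is_i+1\le e_i+2$ gives the inequality between sums. For $x,y\ge0$ we have
\[
(r_i+x)(s_i+y)\le(r_i+x)\Bigl(\frac{e_i+1}{r_i}+y\Bigr),
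\]
and the right side is convex in $r_i\in[1,e_i+1]$. So the pairs $(r_i,s_i)$ can be replaced, one at a time, by $(e_i+1,1)$ or $(1,e_i+1)$ without decreasing $(\sum r_i)(\sum s_i)$. The result is $(n+e_I)(n+e_J)$ for some partition, and this is largest for the most balanced one.
\end{proof}

Suppose $h^0(D)\ge2$. If the mobile part of $D$ is big, let $\Lambda(D)$ be the list with this single member. If the mobile part is $aF$, let $\Lambda(D)$ consist of $a$ copies of $F$. In both cases the sum of $\Lambda(D)$ is $\le D$, and
\begin{equation}\label{eq:refine}
\Lambda(D)\text{ dominates all pairs of positive integers }(r,s)\text{ with }rs\le h^0(D)-1.
\end{equation}
To \emph{refine} a member $D_i$ of a list means to replace it by $\Lambda(D_i)$. This does not increase the degree, and every pair that was dominated remains dominated.

\subsection{Lifting the weight of a list}

\begin{definition}
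A pair of positive integers $(r,s)$ \emph{lifts} if $(r,s)\preceq\tau(M)$ for some effective $M$ of degree at most $g-1$, where $\tau(M)$ is defined in \eqref{eq:type}. It \emph{almost lifts} if either it lifts, or, after ordering it so that $r\le s$, the triple $(g;r,s)$ occurs in \eqref{eq:exc} and $(r-1,s+1)$ lifts.
\end{definition}

Theorem~\ref{thm:main} says precisely that $(h^0(A),h^1(A))$ almost lifts. If $(g;r,s)$ occurs in \eqref{eq:exc}, then every pair $\preceq(r,s)$ other than $(r,s)$ and $(s,r)$ is $\preceq(r-1,s+1)$. Consequently, a pair which is $\preceq$ an almost lifting pair almost lifts. We use this without further mention.

\begin{lemma}\label{lem:two}
Let $(M,N)$ be a list of degree at most $2g-2$, and put $a=\chi(M)$, $b=\chi(N)$. Then $(a,b)$ lifts. If neither $(a+1,b)$ nor $(a,b+1)$ lifts, then
\[
H\cdot M=g-1+a-b,\qquad H\cdot N=g-1+b-a.
\]
\end{lemma}

\begin{proof}
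Put $b'=\chi(H-M)=a+g-1-H\cdot M$ and $a'=\chi(H-N)=b+g-1-H\cdot N$. Both $M$ and $H-M$ have positive degree, and one of them has degree at most $g-1$. If $b'>0$, then Riemann--Roch for that one shows that $(a,b')$ lifts. Likewise $(a',b)$ lifts if $a'>0$. Both claims now follow from $a'+b'\ge a+b$.
\end{proof}

For the rest of this subsection $F$ denotes a pencil of \emph{minimal degree} on $X$. If $X$ has no pencils, the next two statements are to be read with $m=0$ and with no conditions involving $F$.

\begin{lemma}\label{lem:three}
Let $\Lambda$ be a list of degree at most $2g-2$ consisting of $m\ge0$ copies of $F$ and two classes $N_1,N_2$ with $N_i\cdot F\ge2$. Then $w(\Lambda)$ almost lifts.
\end{lemma}

\begin{proof}
The entries of $w(\Lambda)$ are $\chi(N_1)+m$ and $\chi(N_2)+m$. Put $M_i=N_i+\lfloor m/2\rfloor F$ and $a_i=\chi(M_i)\ge\chi(N_i)+2\lfloor m/2\rfloor$. If $m$ is even, apply Lemma~\ref{lem:two} to $(M_1,M_2)$.

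Let $m$ be odd, so that $w(\Lambda)\preceq(a_1+1,a_2+1)$, and assume $a_1\le a_2$. Lemma~\ref{lem:two} for $(M_1+F,M_2)$ shows that $(a_1+2,a_2)$ lifts. This suffices if $a_1<a_2$. So let $a_1=a_2=t-1$, where $t\ge3$. Then $(t-1,t+1)$ lifts. We assume that $(t,t)$ does not lift and show that $(g;t,t)$ occurs in \eqref{eq:exc}.

A pair with product at least $t^2$ has sum at least $2t$, so no such pair lifts. Apply Lemma~\ref{lem:two} to $(M_1+F,M_2)$ and to $(M_2+F,M_1)$. We first get $\chi(M_i+F)=t+1$, that is, $M_i\cdot F=2$, and then
\[
H\cdot M_i=g-3,\qquad H\cdot(M_i+F)=g+1,\qquad H\cdot F=4.
\]
The class $2M_1+F$ has degree $2g-2$ and square $8t-16$, so the Hodge index theorem gives
\begin{equation}\label{eq:lower}
g\ge4t-7.
\end{equation}
For $1\le x\le t-1$ the class $(x-1)F$ therefore has degree at most $g-1$, and $\tau((x-1)F)=(x,g+3-3x)$. Hence
\begin{equation}\label{eq:upper}
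x(g+3-3x)<t^2.
\end{equation}
If $t\ge8$, let $x$ be the integer nearest to $\frac23(t-1)$. By \eqref{eq:lower} the left side of \eqref{eq:upper} is at least $\frac43(t-1)^2-\frac13>t^2$, a contradiction. For $t=3,4,5,6,7$ take $x=2,2,3,3,4$. Then \eqref{eq:lower} and \eqref{eq:upper} give, respectively,
\[
g\in\{5,6,7\},\qquad g\in\{9,10\},\qquad g\in\{13,14\},\qquad g=17,\qquad g=21.
\]
If $g\in\{5,6\}$, the mobile part of $M_1$ has degree at most $3$, and so has square zero by the Hodge index theorem. This gives a pencil of degree at most $3$, contrary to the choice of $F$. All the other cases occur in \eqref{eq:exc}.
\end{proof}

\begin{proposition}\label{prop:merge}
Let $\Lambda$ be a list of degree at most $2g-2$ consisting of $m\ge0$ copies of $F$ and at least two big mobile classes. Then $w(\Lambda)$ almost lifts.
\end{proposition}

\begin{proof}
We use induction on the length $n$. By Lemmas~\ref{lem:int} and~\ref{lem:three} we may assume that there are at least three big members. Write $w(\Lambda)=(r,s)=(n+e_I,n+e_J)$, where the two \emph{sides} $I$ and $J$ partition the big members, and put $\delta=s-r$. Minimality of $\delta$ implies $\delta\le e_j$ for all $j\in J$. So both sides are nonempty, and
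\begin{equation}\label{eq:delta}
r\ge3+e_J-\delta\ge3+\delta\qquad\text{if }|J|\ge2.
\end{equation}

A \emph{merge} on a given side replaces a member of that side together with a second class by their sum. The second class is either another member of the same side or a copy of $F$. The sum is big and mobile, and the two classes have intersection number $x\ge2$ by Lemma~\ref{lem:int}. The merge raises the entry of $(r,s)$ belonging to that side by $x-1$ and lowers the other entry by $1$.

If we can merge once on each side, the resulting shorter list dominates $(r,s)$, and induction applies. This is possible unless $m=0$ and one side is a single class $N$. Assume that we are in this case, and let $q\ge2$ be the number of members on the other side.

Suppose two of these $q$ members have intersection number at least $3$. Merging them gives a list that dominates $(r+2,s-1)$ if they lie in $I$, and $(r-1,s+2)$ if they lie in $J$. In both cases this pair is $\succeq(r,s)$; in the second we use \eqref{eq:delta}. So induction applies again.

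Otherwise, by Lemma~\ref{lem:int}(2), all $q$ members equal one class $L$ with $L^2=2$. Put $e=\frac12N^2$. Minimality of $\delta$ gives $e\ge q-1$, and the entries of $w(\Lambda)$ are $e+q+1$ and $2q+1$. By Lemma~\ref{lem:two} the pair $(\chi(N),\chi(qL))=(e+2,q^2+2)$ lifts. Its sum and its product exceed those of $w(\Lambda)$ by
\[
(q-1)(q-2)\qquad\text{and}\qquad(q-1)\bigl(e(q-1)-3\bigr).
\]
So we are done unless $q=2$ and $e\le2$.

In these cases we use the lifting pair $(\chi(L),\chi(L+N))=(3,\,e+3+L\cdot N)$. If $e=2$, it is $\succeq(3,9)\succeq(5,5)=w(\Lambda)$ by Lemma~\ref{lem:int}(3). If $e=1$ and $N\ne L$, it is $\succeq(3,7)\succeq(4,5)=w(\Lambda)$. Finally, let $N=L$. Then $(3,6)$ lifts. If $w(\Lambda)=(4,5)$ does not lift, then neither does $(4,6)$ or $(3,7)$. Lemma~\ref{lem:two} then gives $H\cdot L=g-4$ and $2H\cdot L=g+2$. Thus $g=10$, and $(4,5)$ almost lifts.
\end{proof}

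\begin{corollary}\label{cor:lists}
Let $\Lambda$ be a list of degree at most $2g-2$ and length at least two. If $X$ has pencils, assume that at least two members $D_i$ satisfy $D_i\cdot F\ge2$. Then $w(\Lambda)$ almost lifts.
\end{corollary}

\begin{proof}
Replacing a pencil in a list by $F$ preserves the weight and does not increase the degree. If at least two members of $\Lambda$ have big mobile part, we refine all members, replace all pencils by $F$, and apply Proposition~\ref{prop:merge}.

Otherwise $X$ has pencils. A member with big mobile part has intersection at least $2$ with $F$. So we can choose two members $N_1,N_2$ with $N_i\cdot F\ge2$ such that all other members refine to pencils. We refine those, replace the resulting pencils by $F$, and apply Lemma~\ref{lem:three}. In both cases the new list dominates $w(\Lambda)$, so Lemma~\ref{lem:weight} finishes the proof.
\end{proof}

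\subsection{Lists on Brill--Noether general surfaces}

The Platonic triples in the next proof correspond to the Dynkin diagrams observed in \cite{Sha26}.

\begin{proposition}\label{prop:general}
Let $(X,H)$ be Brill--Noether general and let $\Lambda$ be a list with sum $D\le H$ and weight $(r,s)$. Then $rs\le\frac12H\cdot D+1$.
\end{proposition}

\begin{proof}
If $n=1$, then $rs=g(D)$, and $D^2\le(H\cdot D)^2/H^2\le H\cdot D$. Let $n\ge2$ and put $a_i=\chi(D_i)\ge2$. Since $H-D_i>0$, we have $a_i\,\chi(H-D_i)\le g$, which is equivalent to
\begin{equation}\label{eq:degree}
H\cdot D_i\ge(1-1/a_i)\,g+a_i-1.
\end{equation}
As $H\cdot D\le2g-2$, it follows that $\sum(1-1/a_i)<2$. In particular $n\le3$.

If $n=2$, then $rs=a_1a_2\le h^0(D_1)h^0(H-D_1)\le g$. Substituting $g\ge a_1a_2$ in \eqref{eq:degree} and adding gives $H\cdot D\ge2a_1a_2-2$.

If $n=3$, put $\sigma=\sum a_i=r+s$ and $\eta=\sum1/a_i-1>0$. Adding the inequalities \eqref{eq:degree} gives
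\[
2g-2\ge H\cdot D\ge(2-\eta)g+\sigma-3.
\]
Hence $g\ge(\sigma-1)/\eta$, and substituting this back gives $\frac12H\cdot D+1\ge(\sigma-1)/\eta$. Up to order, $(a_1,a_2,a_3)$ is either $(2,2,a)$, or $(2,3,a)$ with $3\le a\le5$. In the first case $rs=3(a+1)\le a(a+3)=(\sigma-1)/\eta$. In the second, $rs\le25$ and $(\sigma-1)/\eta\ge42$.
\end{proof}

\section{Filtrations of Lazarsfeld bundles}\label{sec:filt}

\subsection{Positive sheaves}

\begin{definition}
A nonzero torsion free sheaf $G$ on $X$ is \emph{positive} if it has a globally generated subsheaf $G_0$ of the same rank with $\Hom(G_0,\cO_X)=0$. A \emph{generic quotient} of a sheaf $G$ is a nonzero torsion free sheaf that receives a generically surjective map from $G$.
\end{definition}

Generic quotients of positive sheaves are positive. A nonzero map from a globally generated sheaf to $\cO_X$ splits. Hence a globally generated torsion free sheaf is the direct sum of a trivial bundle and a sheaf that is positive or zero.

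\begin{lemma}\label{lem:rank}
If $G$ is positive, then $\rk G\le h^0(c_1(G))-1$. If $G$ is also globally generated, then $c_1(G)$ is mobile.
\end{lemma}

\begin{proof}
Since $c_1(G_0)\le c_1(G)$, we may assume that $G$ is globally generated. Then $\det G$ is generated by global sections outside a finite set. Put $r=\rk G$. Choose a smooth curve $Y$ along which $G$ is locally free, so ample that $H^1(G^\vee(-Y))=0$. Then $H^0(G^\vee|_Y)=0$. A dimension count shows that $r+1$ general sections of $G$ generate $G|_Y$. They give an exact sequence
\[
0\to G^\vee|_Y\to\cO_Y^{\,r+1}\to\det G|_Y\to0,
\]
whose last map is given by their $r+1$ maximal minors. These minors are sections of $\det G$ on $X$, and their restrictions to $Y$ are linearly independent.
\end{proof}

\begin{proposition}\label{prop:simple}
Let $G$ be a positive sheaf with $v(G)=(r,D,s)$. Then $G$ has a filtration whose factors are simple generic quotients of $G$. Moreover, $(r,s)$ is dominated by a list with sum $\le D$.
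\end{proposition}

\begin{proof}
If $G$ is not simple, subtracting an eigenvalue from a non-scalar endomorphism gives a nonzero endomorphism of rank less than $r$. Let $G'\subset G$ be the saturation of its image. Both $G'$ and $G/G'$ are generic quotients of $G$ of smaller rank, so the filtration exists by induction.

Let $(r_i,D_i,s_i)$ be the Mukai vectors of the factors. Then $r_i\max(s_i,1)\le h^0(D_i)-1$. This follows from Lemma~\ref{lem:rank} if $s_i\le0$, and from \eqref{eq:simple} and $D_i>0$ if $s_i\ge1$. By \eqref{eq:refine}, the concatenation of the lists $\Lambda(D_i)$ dominates $(r,s)$.
\end{proof}

We use the construction of \cite{Laz86} in the following form.

\begin{lemma}\label{lem:LM}
Let $A'$ be a globally generated sheaf of pure dimension one with $h^1(A')>0$, and let $B\subset A'^*$ be the subsheaf generated by global sections. Then there is a positive vector bundle $E$, generated by global sections outside a finite set, with
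\[
v(E)=\bigl(h^1(A'),\ c_1(B),\ h^1(B)\bigr).
\]
\end{lemma}

\begin{proof}
We have $h^0(B)=h^1(A')$. Since $B$ is pure, the kernel of $H^0(B)\otimes\cO_X\to B$ is locally free. Let $E$ be its dual. Then $H^0(E^\vee)=0$, and there is an exact sequence
\[
0\to H^0(B)^\vee\otimes\cO_X\to E\to B^*\to0,
\]
which determines $v(E)$. The map $A'\to B^*$ is surjective outside a finite set, and sections of $B^*$ lift to $E$. So the subsheaf $E_0\subset E$ generated by global sections has finite colength, and $\Hom(E_0,\cO_X)=H^0(E^\vee)=0$.
\end{proof}

\subsection{Filtrations adapted to a pencil}

The list given by Proposition~\ref{prop:simple} may consist of copies of a pencil and at most one other class, with sum strictly smaller than $D$. The weight of such a list need not almost lift; see Remark~\ref{rem:nonintegral}. The next result avoids these lists when the sheaf is globally generated. Its proof uses the duality of kernel bundles, as in \cite{GL87,LC15}. It also removes copies of $\cO_X(F)$, an idea that appears, in the language of stability conditions, in \cite{FFR25}.

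\begin{proposition}\label{prop:pencil}
Let $F$ be a pencil and let $E$ be a globally generated positive sheaf. Put $r=\rk E$, $s=h^0(E)-r$ and $D=c_1(E)$, and assume $D\cdot F>0$. Then $(r,s)$ is dominated by a list of one of the following types:
\begin{enumerate}
\item[(A)] $m\ge0$ copies of $F$ together with the class $D-mF$;
\item[(B)] a list with sum $\le D$, at least two of whose members have intersection $\ge2$ with $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:rank} and~\ref{lem:int} we have $D\cdot F\ge2$. So a list of either type has at least one member whose intersection with $F$ is $\ge2$. We use induction on the intersection number of $D$ with a fixed ample class. Put $P=\cO_X(F)$.

\smallskip
\textbf{Step 1: completion and duality.}
Put $V=H^0(E)$ and $W=\ker(V\otimes\cO_X\to E)$. This is a vector bundle of rank $s\ge1$ without sections. The bundles $E^{\vee\vee}$ and $W^\vee$ have first Chern class $D$ and no nonzero maps to $\cO_X$. Outside a finite set they are generated by $V\subset H^0(E^{\vee\vee})$ and by $V^\vee\subset H^0(W^\vee)$, respectively. In particular $r,s<h^0(D)$ by Lemma~\ref{lem:rank}.

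If one of these two bundles has more than $r+s$ sections, we replace $E$ by the subsheaf that its sections generate. This preserves $D$ and, up to interchanging $r$ and $s$, increases one of them and keeps the other. It suffices to treat the new sheaf, and the process terminates. So we may assume that $H^0(E^{\vee\vee})=V$ and $H^0(W^\vee)=V^\vee$.

By Serre duality $H^2(W)\to V\otimes H^2(\cO_X)$ is now injective, so $H^1(E)=0$. The map $H^0(E^{\vee\vee})\to H^0(E^{\vee\vee}/E)$ is then both surjective and zero, so $E$ is locally free. Put $E^\dagger=W^\vee$. The exact sequence
\[
0\to E^\vee\to V^\vee\otimes\cO_X\to E^\dagger\to0
\]
shows that $E$ and $E^\dagger$ play symmetric roles. Both are globally generated, both have $h^1=h^2=0$, and $v(E)=(r,D,s)$, $v(E^\dagger)=(s,D,r)$. It suffices to prove the proposition for either of them.

\smallskip
\textbf{Step 2: two reductions.}
If $E\cong P\oplus E'$, we apply the induction hypothesis to $E'$ and add $F$ to the list.

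Next suppose that $E$ has a globally generated positive subsheaf $G_0$, with saturation $G$, such that
\begin{equation}\label{eq:split}
c_1(G_0)\cdot F>0\qquad\text{and}\qquad c_1(E/G)\cdot F>0.
\end{equation}
We may enlarge $G_0$ to the subsheaf generated by $H^0(G)$. Then $h^0(E)\le h^0(G_0)+h^0(E/G)$ and $c_1(G_0)+c_1(E/G)\le D$. The induction hypothesis applies to $G_0$ and to $E/G$, and the concatenation of the two lists has type (B) and dominates $(r,s)$.

From now on we assume that neither reduction applies to $E$ or to $E^\dagger$.

\smallskip
\textbf{Step 3: removing the maps to $P$.}
The image of a nonzero map $E\to P$ is globally generated and is not $\cO_X$. So it has two independent sections and equals $P$. Therefore, if $t=\dim\Hom(E,P)$, the canonical map $\alpha\colon E\to P^{\oplus t}$ is surjective on every fiber. Let $K$ be its kernel, which is nonzero because $D\cdot F>0$. Define $K^\dagger\subset E^\dagger$ in the same way. We claim that
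\begin{equation}\label{eq:fiber}
c_1(G)\cdot F>\rk G\qquad\text{for every generic quotient $G$ of $K$ or of $K^\dagger$.}
\end{equation}
By symmetry and since $F$ is nef, we may assume that $G$ is a quotient of $K$. Let $\Phi\in|F|$ be general, so that $P|_\Phi\cong\omega_\Phi\cong\cO_\Phi$ and $G$ is locally free along $\Phi$. As $H^0(E^\vee)=H^1(E^\vee)=0$, restriction gives an isomorphism $\Hom(E,P)\cong\Hom(E|_\Phi,\cO_\Phi)$. Since $E|_\Phi$ is globally generated, $\alpha|_\Phi$ splits. Thus $K|_\Phi$ is globally generated and has no nonzero maps to $\cO_\Phi$. The same is true of $G|_\Phi$. Hence $h^1(G|_\Phi)=0$ and $\deg G|_\Phi=h^0(G|_\Phi)>\rk G$, which proves \eqref{eq:fiber}.

\smallskip
\textbf{Step 4: one of $K$ and $K^\dagger$ is positive.}
Put $U=H^0(K)\subset V$. The kernel of $H^0(P)\otimes\cO_X\to P$ is $P^\vee$, so $\alpha$ induces a map $W\to(P^\vee)^{\oplus t}$. The image $T$ of the dual map $P^{\oplus t}\to E^\dagger$ is the subsheaf generated by $U^\perp\subset V^\vee$. As $P$ is not a direct summand of $E^\dagger$, all compositions $P\to E^\dagger\to P$ vanish. Hence $T\subset K^\dagger$. If $\rk T=\rk K^\dagger$, then $K^\dagger$ is positive.

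Otherwise the saturation $\widehat T$ of $T$ is a proper subsheaf of $K^\dagger$. By \eqref{eq:fiber} the sheaf $Q=E^\dagger/\widehat T$ satisfies $c_1(Q)\cdot F=c_1(K^\dagger/\widehat T)\cdot F>0$. Its dual is the annihilator of $U^\perp$ in $W$, so
\[
Q^\vee=W\cap(U\otimes\cO_X)=\ker(U\otimes\cO_X\to K).
\]
Hence the subsheaf of $K$ generated by $U$ has first Chern class $c_1(Q)$. Write this subsheaf as the sum of a trivial bundle and a positive sheaf $G_0$, and let $G\subset K$ be the saturation of $G_0$. If $G\ne K$, then $c_1(E/G)\cdot F=c_1(K/G)\cdot F>0$ by \eqref{eq:fiber}, and \eqref{eq:split} holds. This was excluded in Step 2. So $G=K$, and $K$ is positive.

\smallskip
\textbf{Step 5: construction of the list.}
Interchanging $E$ and $E^\dagger$ if necessary, we assume that $K$ is positive. If $s=1$, then $\Lambda(D)$ dominates $(r,s)$ by Lemma~\ref{lem:rank} and has type (A) or (B). So let $s\ge2$.

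Let $G_1,\dots,G_l$ be the simple factors of $K$ given by Proposition~\ref{prop:simple}. Write $v(G_i)=(r_i,D_i,s_i)$ and number the factors so that $s_1\ge\dots\ge s_l$. Then
\[
(r,D,s)=t\,(1,F,1)+\sum_i(r_i,D_i,s_i),
\]
and $D_i\cdot F\ge r_i+1\ge2$ by \eqref{eq:fiber}. Put $j_i=\max(0,1-s_i)$. We claim that the single class $D_i+j_iF$ is a list dominating $(r_i+j_i,s_i+j_i)$. If $j_i=0$, this is \eqref{eq:simple}. Otherwise $s_i+j_i=1$, and \eqref{eq:simple} gives
\[
g(D_i+j_iF)=g(D_i)+j_i\,D_i\cdot F\ge r_i(1-j_i)+j_i(r_i+1)=r_i+j_i.
\]

If $l=1$, then $s=s_1+t\ge1$ implies $j_1\le t$. So $D_1+j_1F$ and $t-j_1$ copies of $F$ form the required list, of type (A).

Let $l\ge2$. For $i\ge3$, Proposition~\ref{prop:simple} gives a list with sum $\le D_i$ dominating $(r_i,s_i)$. So it suffices to dominate $(r_1+r_2+t,\,s_1+s_2+t)$ by a list with sum $\le D_1+D_2+tF$, two of whose members have intersection $\ge2$ with $F$. If $j_1+j_2\le t$, we take $D_1+j_1F$, $D_2+j_2F$ and $t-j_1-j_2$ copies of $F$. This covers the case $s_1\le0$, because then $2\le s\le t+s_1+s_2$.

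In the remaining case $j_1=0$ and $j_2>t$, so $s_2+t\le0$. Let $K'$ be the kernel of a generically surjective map $K\to G_2$, and put $E'=E/K'$. This sheaf is an extension of $P^{\oplus t}$ by $K/K'\subset G_2$. So it is torsion free, globally generated and positive, of rank $r_2+t$. Its first Chern class $D'$ is mobile and satisfies $D'\le D_2+tF$, and $D'\cdot F>0$ by \eqref{eq:fiber}. By Lemma~\ref{lem:rank} the list $\Lambda(D')$ dominates $(r_2+t,1)$, and by Lemma~\ref{lem:int} each of its members has intersection $\ge2$ with $F$. We take $D_1$ together with $\Lambda(D')$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $rs>g$, and we must show that $(r,s)$ almost lifts. Let $A'\subset A$ be the subsheaf generated by global sections. As $C$ is integral, $A'$ has finite colength, so $h^1(A')\ge h^1(A)>0$. Take $B$ and $E$ as in Lemma~\ref{lem:LM}. Again $B\subset A'^*$ has finite colength, so $c_1(B)=H$ and $h^1(B)\ge h^1(A'^*)=h^0(A)$. Thus $v(E)=(r',H,s')$ with $r'\ge h^1(A)$ and $s'\ge h^0(A)$.

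Suppose $X$ has no pencils. By Proposition~\ref{prop:simple}, $(r,s)$ is dominated by a list with sum $D\le H$. The Hodge index theorem gives $g(D)\le g<rs$, so the list has length at least two. Now apply Corollary~\ref{cor:lists} and Lemma~\ref{lem:weight}.

Suppose $X$ has pencils, and let $F$ be one of minimal degree. The subsheaf of $E$ generated by global sections is positive, has rank $r'$ and first Chern class $H$, and has at least $\chi(E)=r'+s'$ sections. By Proposition~\ref{prop:pencil}, $(r,s)$ is dominated by a list $\Lambda$ of type (A) or (B) with $D=H$, and $(r,s)\preceq w(\Lambda)$ by Lemma~\ref{lem:weight}. In type (B), the weight almost lifts by Corollary~\ref{cor:lists}. In type (A), the condition $(H-mF)^2\ge0$ says that $mF$ has degree at most $g-1$, and
\[
w(\Lambda)=(m+1,\ m+g-m\,H\cdot F)=\tau(mF).
\]
So in this case the weight lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
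The duality $A\mapsto A^*$ exchanges saturated subsheaves with pure quotients and changes the sign of $\chi$, so it preserves semistability. We may therefore assume that $r=h^0(A)$ and $s=h^1(A)$ satisfy $1\le r\le s$. Then all subsheaves of $A$ have $\chi\le0$.

Let $A'\subset A$ be the subsheaf generated by global sections, and put $\lambda=H\cdot c_1(A')/H^2\in[0,1]$. Semistability gives
\[
h^1(A')=r-\chi(A')\ge r+\lambda(s-r)>0.
\]
Take $B$ and $E$ as in Lemma~\ref{lem:LM}. The kernel of $A'\to B^*$ has $\chi\le0$ and the cokernel has finite length, so $\chi(B^*)\ge\chi(A')$. Since $h^1(B^*)=h^0(B)=h^1(A')$, we get $h^1(B)=h^0(B^*)\ge r$.

By Proposition~\ref{prop:simple}, the pair $(h^1(A'),h^1(B))$ is dominated by a list with sum $D\le c_1(B)\le c_1(A')\le H$. In particular $0<H\cdot D\le\lambda(2g-2)$, so $\lambda>0$. Lemma~\ref{lem:weight} and Proposition~\ref{prop:general} now give
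\[
\lambda rs+(1-\lambda)r^2\le h^1(A')h^1(B)\le\tfrac12H\cdot D+1\le\lambda g+(1-\lambda).
\]
As $r\ge1$ and $\lambda>0$, it follows that $rs\le g$.
\end{proof}

\section{On the exceptional cases}\label{sec:ex}

In this section the ground field is $\mathbb{C}$. The example of type $(10;4,5)$ below lies on the double plane of Donagi and Morrison \cite{DM89}. The others lie on surfaces with a pencil of degree $4$. The same two configurations are responsible for the exceptions in Lelli-Chiesa's theorem on linear series computing the Clifford index \cite[Theorem~1.1]{LC15}.

\begin{proposition}\label{prop:examples}
For each triple $(g;r,s)$ in \eqref{eq:exc} there are a quasi-polarized K3 surface $(X,H)$ of genus $g$, a smooth curve $C\in|H|$, and a line bundle $A$ on $C$ with $h^0(A)=r$ and $h^1(A)=s$, such that $\rho(N)>\rho(A)$ for all effective divisors $N$ of degree at most $g-1$. In particular, the formula of Corollary~\ref{cor:min} fails in each of the excluded genera.
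\end{proposition}

\begin{proof}
It is enough to find $A$ of degree $g-1+r-s$ with $h^0(A)\ge r$ on a surface where $\rho(N)>g-rs$ for all such $N$. Theorem~\ref{thm:main} then forces $h^0(A)=r$.

For $(10;4,5)$ let $X$ be a double plane with $\Pic(X)=\mathbb{Z}L$, $L^2=2$, and let $H=3L$. Let $C$ be the preimage of a general plane cubic, and let $A$ be the pullback of a line bundle of degree $4$ on the cubic. The only candidates for $N$ are $0$ and $L$, with $\tau(0)=(1,10)$ and $\tau(L)=(3,6)$. Both products are less than $20$.

In the other seven cases $r=s$. Put $j=g-4r+7\in\{0,1,2\}$ and consider the lattice with basis $M,F,R$ and
\[
M^2=2r-2,\quad M\cdot F=2,\quad F^2=0,\quad R\cdot M=j,\quad R\cdot F=0,\quad R^2=-2j.
\]
If $j=0$ we omit $R$, that is, we set $R=0$. The class $H=2M-F+R$ satisfies
\[
H^2=2g-2,\qquad H\cdot M=g+1,\qquad H\cdot F=4,\qquad H\cdot R=0.
\]
The lattice is even of signature $(1,1)$ or $(1,2)$, so it is the Picard lattice of a K3 surface $X$ \cite[Corollary~2.9]{Mor84}. After a change of sign and reflections we may assume that $H$ is nef. A class $N=\alpha M+\beta F+\gamma R$ has $N\cdot F=2\alpha$, degree $d=\alpha(g+1)+4\beta$, and
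\begin{equation}\label{eq:square}
N^2=\alpha d-\tfrac12\alpha^2(g-1)-\tfrac12j(2\gamma-\alpha)^2.
\end{equation}
An irreducible curve with $\alpha<0$ would have square at most $-3$. So the primitive class $F$ is nef, and hence is a pencil.

By \eqref{eq:square}, a mobile class $N$ of degree $d\le g-1$ is of one of three kinds. In each case the product of the entries of $\tau(N)$ is less than $r^2$.
\begin{itemize}
\item $\alpha=0$ and $N=(x-1)F$. The product is $x(g+3-3x)$. For $g=7,9,10,13,14,17,21$ this is at most $8,12,14,21,24,33,48$, respectively.
\item $\alpha=1$ and $d\ge\frac12(g-1+j)\ge4$. Here $N$ is primitive, so $h^0(N)=\chi(N)\le r+1+2\beta$. The product is at most $(r+1+2\beta)(r-1-2\beta)<r^2$.
\item $\alpha=2$, $d=g-1$ and $N^2=0$. Then $g\equiv1\pmod4$, so $r\ge4$. Also $N$ is a pencil or twice a pencil, so the product is at most $9$.
\end{itemize}
Removing fixed components does not increase $\rho(N)$, and $\rho(0)=0$. Hence $\rho(N)>g-r^2$ for all effective $N$ of degree at most $g-1$.

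It remains to construct $C$ and $A$. We have just seen that there is no pencil of degree at most $3$, and $H^2\ge12$. By Saint-Donat's results \cite[Theorems~5.2, 6.1, 7.2 and Proposition~8.1]{SD74}, $|H|$ is base point free and maps $X$ onto a normal surface $\overline X\subset\mathbb{P}^g$ cut out by quadrics, isomorphically away from finitely many contracted curves. Take a general fiber $\Phi\in|F|$ and a general divisor $x+y$ of the degree two line bundle $M|_\Phi$. The line through the images of $x$ and $y$ does not lie on $\overline X$, since $X$ is not uniruled. So its scheme-theoretic intersection with $\overline X$ consists of these two points. By Bertini's theorem, a general hyperplane containing the line cuts out a smooth curve $C\in|H|$ through $x$ and $y$.

We have $h^0(M)\ge r+1$, and $H^0(M)$ injects into $H^0(M|_C)$. A section of $M$ that vanishes at $x$ also vanishes at $y$, as one sees by restricting it to $\Phi$. Thus $A=M|_C(-x-y)$ has degree $g-1$ and $h^0(A)\ge r$.
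\end{proof}

\begin{remark}\label{rem:nonintegral}
Integrality of $C$ cannot be replaced by semistability of $A$ in Theorem~\ref{thm:main}. Let $F$ be an elliptic pencil with a section $\Gamma$, and let $H=mF+2\Gamma$ with $m\ge4$. Then $H$ is nef of genus $g=2m-3$. No pencil has degree one, so $|H|$ has smooth members. For smooth fibers $\Phi_1,\dots,\Phi_m$ the sheaf
\[
A=\cO_{\Phi_1}\oplus\dots\oplus\cO_{\Phi_m}\oplus\cO_\Gamma(-1)^{\oplus2}
\]
is semistable, with $c_1(A)=H$ and $h^0(A)=h^1(A)=m$. The pair $(m,m)$ is the weight of the list of $m$ copies of $F$. On the other hand, Clifford's theorem on a smooth member of $|H|$ shows that the entries of any $\tau(M)$ add up to at most $g+1=2m-2$. So $\Cliff(M)>\Cliff(A)$ and $\rho(M)>\rho(A)$ for every effective $M$ of degree at most $g-1$.
\end{remark}

\end{document}
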